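\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}

\title{A short proof of the Knierim--Su bound on the multicolor
Ramsey numbers of paths and even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knierim and Su proved that the $k$-color Ramsey numbers of the path $P_n$ and
the even cycle $C_n$ are at most $(k-\frac12+o(1))n$. Their main theorem finds a
monochromatic connected matching with $n/2$ edges in every almost complete
$k$-colored graph on more than $(k-\frac12+\varepsilon)n$ vertices. We give a
short elementary proof of this theorem, under a weaker density assumption. In
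place of the Tutte--Berge structure we use one inequality on vertex degrees,
which follows by exchanging single edges of a maximum matching.
\end{abstract}

\section{Introduction}

By Ramsey's theorem~\cite{Ramsey}, for every graph $H$ and every $k$ there is an
$N$ such that each coloring of the edges of $K_N$ with $k$ colors contains a
monochromatic copy of $H$. The least such $N$ is denoted by $R_k(H)$.

For the $n$-vertex path $P_n$, Gerencs\'er and Gy\'arf\'as~\cite{GG} settled the
case of two colors, and Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and
Szemer\'edi~\cite{GRSS} settled the case of three colors for large $n$. Much of
the work on paths and on cycles $C_n$ goes through \emph{connected matchings},
that is, matchings contained in a single component. The method is due to
\L uczak~\cite{Luczak} and was developed by Figaj and \L uczak~\cite{FL}. It uses
the regularity lemma to reduce the search for a long monochromatic cycle to the
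search for a monochromatic connected matching in an almost complete graph.

For fixed $k\ge4$ and even $n$, a construction of Sun, Yang, Xu and
Li~\cite{SYXL} gives $R_k(C_n)\ge(k-1+o(1))n$. In the other direction, \L uczak,
Simonovits and Skokan~\cite{LSS} derived $R_k(C_n)\le(k+o(1))n$ from the
Erd\H{o}s--Gallai theorem~\cite{EG}. The coefficient $k$ was lowered to
$k-\frac{k}{16k^3+1}$ by S\'ark\"ozy~\cite{Sarkozy}, to $k-\frac14$ by Davies,
Jenssen and Roberts~\cite{DJR}, and to $k-\frac12$ by Knierim and Su~\cite{KS}.
The last bound remains the best known (see~\cite[Section~5]{Chen}), and we are
not aware of another proof of it.

Knierim and Su partition every monochromatic component by means of the
Tutte--Berge formula. They then distribute over the vertices the loss of edges
relative to the Erd\H{o}s--Gallai bound, show that two kinds of exceptional
vertices are rare, and delete them. The remaining graph has small monochromatic
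components, and is ruled out by an optimization over its two densest colors.

\paragraph{Contribution}
We give a simpler proof. The main observation is that after passing to a subgraph
of large minimum degree there are no exceptional vertices at all. This can be
read off from the degree sequences of the color classes
(Lemma~\ref{lem:weight}), so we need neither a structure theorem nor an estimate
of the number of edges lost. Small components are then handled by one application
of the Cauchy--Schwarz inequality. We obtain the following statement, whose proof
relies on no outside result.

\begin{theorem}\label{thm:main}
Let $k\ge2$ be an integer, let $n\ge4$ be even, and let $0<\varepsilon\le1/2$ and
$0\le\delta\le\varepsilon^2/k^2$. If $G$ is a $k$-colored graph with
\[
 v(G)\ge(k-1/2+\varepsilon)n
 \qquad\text{and}\qquad
 e(G)\ge(1-\delta)\binom{v(G)}2,
\]
then $G$ contains a monochromatic connected matching of size $n/2$.
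\end{theorem}

This contains the main theorem of Knierim and Su~\cite[Theorem~1]{KS}, which
assumes $k\ge4$ and $\delta<\varepsilon^3/(3k^2)$. Their Ramsey bounds follow by
the same standard reduction as in~\cite{KS}.

\begin{theorem}[Knierim and Su~\cite{KS}]\label{thm:cycles}
Fix $k\ge2$. As $n\to\infty$ through even integers,
\[
 R_k(C_n)\le\left(k-\frac12+o(1)\right)n.
\]
\end{theorem}

Both $C_n$ and $C_{n+1}$ contain $P_n$, so the bound passes to paths of either
parity.

\begin{cor}
Fix $k\ge2$. As $n\to\infty$,
\[
 R_k(P_n)\le\left(k-\frac12+o(1)\right)n.
\]
\end{cor}

We keep three ideas from~\cite{KS}: the degree thresholds near $n/2$ and $n$, the
observation that a small degree in one color must be made up for in another, and
the plan of reducing to small components. Counting the edges that leave a
monochromatic component goes back to Gy\'arf\'as~\cite{Gyarfas}, and overlaps
between components of different colors are also exploited
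in~\cite{Chen,DJR,KS,Sarkozy}. Deleting vertices of small degree and exchanging
matching edges are standard techniques; Davies, Jenssen and Roberts~\cite{DJR}
use the latter to count edges in this setting.

\paragraph{Outline.}
Section~\ref{sec:methods} states the degree inequality and treats colorings with
small components. Section~\ref{sec:main} combines the two to prove
Theorem~\ref{thm:main}. The degree inequality is proved in
Section~\ref{sec:weight}, and Section~\ref{sec:conclusion} explains why the
argument stops at $k-\frac12$.

\section{Methods}\label{sec:methods}

Graphs are finite and simple and have at least one vertex. We write $v(G)$ and
$e(G)$ for the numbers of vertices and edges of $G$. The size of a matching is its
number of edges. In a \emph{$k$-colored} graph $G$ every edge has one of the colors
$1,\dots,k$, and $G_i$ is the spanning subgraph formed by the edges of color $i$.
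A \emph{monochromatic component} is a component of some $G_i$, possibly a single
vertex, and a \emph{monochromatic connected matching} is a matching in such a
component.

The next lemma is needed only to pass from Theorem~\ref{thm:main} to
Theorem~\ref{thm:cycles}.

\begin{lemma}[Figaj and \L uczak; see {\cite[Lemma~8]{LSS}}]\label{lem:transfer}
Fix $k$ and $c>0$. Suppose that for each $\eta>0$ there are $\delta>0$ and $n_0$
with the following property: for all even $n>n_0$, every $k$-colored graph $G$
with $v(G)>(1+\eta)cn$ and $e(G)\ge(1-\delta)\binom{v(G)}2$ contains a
monochromatic connected matching of size $n/2$. Then $R_k(C_n)\le(c+o(1))n$ for
even $n$.
\end{lemma}

For $c=k-1/2$ we have $(1+\eta)c\ge c+\eta$, so Theorem~\ref{thm:main} with
$\varepsilon=\min\{\eta,1/2\}$ and $\delta=\varepsilon^2/k^2$ verifies the
hypothesis. This gives Theorem~\ref{thm:cycles}.

\subsection{Weight Function}

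Throughout we write $n=2m+2$, so that $m$ is the largest size a connected matching
can have if there is none of size $n/2$.

\begin{defi}
A vertex $v$ of a graph $H$ is \emph{low} if $\deg_H(v)\le m$ and \emph{high} if
$\deg_H(v)>2m$. Its \emph{weight} is
\[
 w_H(v)=
 \begin{cases}
  2m, & \text{if $v$ is low},\\
  m, & \text{if $v$ is high},\\
  \deg_H(v), & \text{otherwise}.
 \end{cases}
\]
\end{defi}

Thus no weight exceeds $2m$, and the high vertices receive the smallest weight.
Nevertheless, in the absence of a large connected matching, replacing degrees by
weights does not decrease their sum.

\begin{lemma}\label{lem:weight}
If every connected matching of a graph $H$ has size at most $m$, then
\begin{enumerate}
 \item[(a)] each component of $H$ has at most $2m+1$ vertices that are not low;
 \item[(b)] $\sum_{v\in V(H)}w_H(v)\ge\sum_{v\in V(H)}\deg_H(v)$.
\end{enumerate}
\end{lemma}

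The proof is given in Section~\ref{sec:weight}.

\subsection{Small Components}

Our second tool finds a vertex of small degree when all monochromatic components
are small.

\begin{lemma}\label{lem:small}
Let $k\ge2$ and let $G$ be a $k$-colored graph with $v(G)\le kn$. If every
monochromatic component has fewer than $n$ vertices, then some vertex of $G$ has
degree less than $(k-1/2)n-1$.
\end{lemma}

\begin{proof}
Let $X$ be the vertex set of a smallest monochromatic component over all colors,
and put $x=|X|$. We may assume that its color is $k$, so no edge of color $k$
leaves $X$.

Fix a color $i<k$. By the choice of $X$, the graph $G_i$ has $t\le kn/x$
components. Suppose they meet $X$ in $a_1,\dots,a_t$ vertices, so that
$\sum_j a_j=x$. By the Cauchy--Schwarz inequality, the number of edges of color $i$
leaving $X$ is at most
\[
 \sum_{j=1}^t a_j(n-a_j)\le nx-\frac{x^2}{t}\le x\left(n-\frac{x^2}{kn}\right).
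\]
Each vertex of $X$ has at most $x-1$ neighbors in $X$. Using $(k-1)/k\ge1/2$, we
obtain
\[
 \frac1x\sum_{v\in X}\deg_G(v)
 \le x-1+(k-1)n-\frac{x^2}{2n}
 =\left(k-\frac12\right)n-1-\frac{(n-x)^2}{2n}.
\]
Since $x<n$, the lemma follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We find a subgraph of large minimum degree and show that its monochromatic
components are small, which Lemma~\ref{lem:small} forbids.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is a counterexample, and note that no subgraph of $G$ has a
monochromatic connected matching of size $n/2$ either. If $v(G)>kn$, replace $G$ by
a densest induced subgraph on $kn$ vertices; by averaging, the edge density does
not drop. As $\varepsilon\le1/2$, we may therefore assume that $N=v(G)$ satisfies
$(k-1/2+\varepsilon)n\le N\le kn$. Define the integer
\[
 D=(k-1/2)n-1=(2k-1)(m+1)-1,
\]
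and observe that $N-D>\varepsilon n$ and $D>(2k-1)m$.

\begin{claim}\label{cl:degree}
$G$ has an induced subgraph $G'$ of minimum degree at least $D$.
\end{claim}

\begin{proof}
Otherwise we can delete vertices one at a time, always choosing one of current
degree at most $D-1$. The vertex deleted when $j$ vertices remain has at least $j-D$
non-neighbors among the other $j-1$. Hence the number of non-edges of $G$ is at
least
\[
 \sum_{j=D+1}^N(j-D)>\frac{(N-D)^2}{2}>\frac{\varepsilon^2n^2}{2}
 \ge\frac{\varepsilon^2}{k^2}\cdot\frac{N^2}{2}\ge\delta\binom N2,
\]
contrary to our assumption.
\end{proof}

\begin{claim}\label{cl:nolow}
None of the color classes $G'_1,\dots,G'_k$ of $G'$ has a low vertex.
\end{claim}

\begin{proof}
For $v\in V(G')$ let $W(v)=\sum_{i=1}^k w_{G'_i}(v)$. If $v$ is high in some color,
then
\[
 W(v)\le m+(k-1)\cdot2m<D\le\deg_{G'}(v).
\]
If $v$ is high in no color, then its degree in each color is at least
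$D-(k-1)\cdot2m>m$. In this case $v$ is low in no color, and $W(v)=\deg_{G'}(v)$.

On the other hand, summing Lemma~\ref{lem:weight}(b) over the colors gives
$\sum_vW(v)\ge\sum_v\deg_{G'}(v)$. So every vertex falls under the second case.
\end{proof}

By Claim~\ref{cl:nolow} and Lemma~\ref{lem:weight}(a), every monochromatic
component of $G'$ has at most $2m+1<n$ vertices. Since $v(G')\le kn$,
Lemma~\ref{lem:small} yields a vertex of degree less than $D$ in $G'$. This
contradicts Claim~\ref{cl:degree}.
\end{proof}

\section{Proof of Lemma~\ref{lem:weight}}\label{sec:weight}

It remains to prove the degree inequality. We do so by finding a maximum matching
that pairs every high vertex with a low one.

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
It suffices to treat each component separately, so assume that $H$ is connected.
Among its maximum matchings choose one, $M$, that covers as many low vertices as
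possible. Then $|M|\le m$. Let $Z$ be the set of low vertices not covered by $M$.

Consider two distinct uncovered vertices $x$ and $y$. As $M$ is maximum, all their
neighbors are covered. For each $ab\in M$, at most one of $xa,yb$ and at most one of
$xb,ya$ is an edge, since otherwise we could replace $ab$ by two edges. Hence
$\deg_H(x)+\deg_H(y)\le2|M|\le2m$, and one of $x,y$ is low. So at most one uncovered
vertex lies outside $Z$, and
\begin{equation}\label{eq:outside}
 |V(H)\setminus Z|\le2m+1.
\end{equation}
This proves (a).

Now let $u$ be a high vertex. Since $u\notin Z$, it has at most $2m$ neighbors outside
$Z$ by~\eqref{eq:outside}. Therefore
\begin{equation}\label{eq:high}
 \deg_H(u)\le2m+|Z|,
\end{equation}
and $u$ has a neighbor $z\in Z$. As $uz$ cannot be added to $M$, there is an edge
$uu'\in M$. The vertex $u'$ is low, for otherwise exchanging $uu'$ for $uz$ would
give a maximum matching covering more low vertices.

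Let $h$ be the number of high vertices. Each is matched to a low vertex, so $h\le m$
and there are at least $h+|Z|$ low vertices. In passing from degrees to weights, each
low vertex gains at least $m$, each high vertex loses at most $m+|Z|$
by~\eqref{eq:high}, and the other vertices are unaffected. Thus
\[
 \sum_{v\in V(H)}\bigl(w_H(v)-\deg_H(v)\bigr)
 \ge m(h+|Z|)-h(m+|Z|)=(m-h)|Z|\ge0,
\]
which proves (b).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The density of $G$ served only to find $G'$. The rest of the argument shows that,
for $k\ge2$ and even $n\ge4$, every $k$-colored graph with at most $kn$ vertices and
minimum degree at least $(k-1/2)n-1$ has a monochromatic connected matching of size
$n/2$.

In this statement the constant $1/2$ is best possible, as a variant of the
construction in~\cite{SYXL} shows. Take disjoint sets $V_j$ of size $m$, indexed by
$j\in\mathbb Z_{2k}$, and identify the colors with $\mathbb Z_k$. Join each vertex of
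$V_j$ to all other vertices of $V_j\cup V_{j+1}\cup\dots\cup V_{j+k-1}$ in color
$j\bmod k$. The only non-edges lie between opposite sets $V_j$ and $V_{j+k}$, so the
graph has $2km<kn$ vertices and is regular of degree $(2k-1)m-1=(k-1/2)n-2k$. In each
monochromatic component, a single set $V_j$ meets every edge. Hence all monochromatic
connected matchings have size at most $m$.

This graph is not almost complete, so it does not rule out a better Ramsey bound.
It does show that a coefficient below $k-\frac12$ requires more information about $G'$
than its minimum degree and the bound $v(G')\le kn$.

\begin{thebibliography}{99}

\bibitem{Chen}
G.~Chen, L.~Ding, Q.~Fan, X.~Hu, S.~Jiang, and C.~Wang.
Set-coloring Ramsey numbers with multiple intersections.
arXiv:2611.15376, 2026.

\bibitem{DJR}
E.~Davies, M.~Jenssen, and B.~Roberts.
Multicolour Ramsey numbers of paths and even cycles.
\emph{European J. Combin.}, 63:124--133, 2017.

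\bibitem{EG}
P.~Erd\H{o}s and T.~Gallai.
On maximal paths and circuits of graphs.
\emph{Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem{FL}
A.~Figaj and T.~\L uczak.
The Ramsey number for a triple of long even cycles.
\emph{J. Combin. Theory Ser. B}, 97:584--596, 2007.

\bibitem{GG}
L.~Gerencs\'er and A.~Gy\'arf\'as.
On Ramsey-type problems.
\emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 10:167--170, 1967.

\bibitem{Gyarfas}
A.~Gy\'arf\'as.
Partition coverings and blocking sets in hypergraphs (in Hungarian).
\emph{Commun. Comput. Autom. Inst. Hungar. Acad. Sci.}, 71, 1977.

\bibitem{GRSS}
A.~Gy\'arf\'as, M.~Ruszink\'o, G.~N. S\'ark\"ozy, and E.~Szemer\'edi.
Three-color Ramsey numbers for paths.
\emph{Combinatorica}, 27:35--69, 2007.

\bibitem{KS}
C.~Knierim and P.~Su.
Improved bounds on the multicolor Ramsey numbers of paths and even cycles.
\emph{Electron. J. Combin.}, 26(1):P1.26, 2019. arXiv:1801.04128.

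\bibitem{Luczak}
T.~\L uczak.
$R(C_n,C_n,C_n)\le(4+o(1))n$.
\emph{J. Combin. Theory Ser. B}, 75:174--187, 1999.

\bibitem{LSS}
T.~\L uczak, M.~Simonovits, and J.~Skokan.
On the multi-colored Ramsey numbers of cycles.
\emph{J. Graph Theory}, 69:169--175, 2012.

\bibitem{Ramsey}
F.~P. Ramsey.
On a problem of formal logic.
\emph{Proc. London Math. Soc. (2)}, 30:264--286, 1930.

\bibitem{Sarkozy}
G.~N. S\'ark\"ozy.
On the multi-colored Ramsey numbers of paths and even cycles.
\emph{Electron. J. Combin.}, 23(3):P3.53, 2016.

\bibitem{SYXL}
Y.~Sun, Y.~Yang, F.~Xu, and B.~Li.
New lower bounds on the multicolor Ramsey numbers $R_r(C_{2m})$.
\emph{Graphs Combin.}, 22:283--288, 2006.

\end{thebibliography}

\end{document}
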